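# Efficient list-decoding at the Hamming bound with sublinear feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

An adversary may corrupt any $\varrho n$ of $n$ transmitted $q$-ary symbols, where $q\ge2$ and $0<\varrho<1-1/q$. The Hamming bound then limits the message to $n(1-H_q(\varrho))+O(\log n)$ symbols, even with full feedback, unlimited computation and a polynomial-size list. We give a polynomial-time scheme that meets this bound **to within an additive $O(\log n)$** and feeds back only $n^{1-c}$ symbols, for an absolute constant $c>0$. Its list size is $O(\log n)$, its error probability is at most $2^{-n^c}$, and it uses no shared randomness.

More generally, for every gap to capacity $\varepsilon$ down to order $(\log n)/n$, the list size is $O(\log(1/\varepsilon))$ and the running time is a polynomial independent of $\varepsilon$. The efficient low-feedback scheme of Joshi, McMorrow, Zhang, Budkuley and Jaggi needs constant $\varepsilon$, and so falls $\Omega(n)$ symbols short of the bound.

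Our transmitter describes each corrupted block only through bits that look uniform to the receiver, so almost nothing is wasted. The receiver resolves the little uncertainty that remains by a noisy search.

## 1. Introduction

A scheme for communicating over an adversarial channel can be judged by three costs:

- its distance from the information-theoretic limit;
- the computation that it needs;
- the feedback that it uses.

This work asks how small the first cost can be when the computation is polynomial and the feedback rate vanishes. For list-decoding over any fixed alphabet, the answer is a logarithmic number of symbols.

**Channels with random noise:** Feedback gives simple capacity-achieving schemes. Horstein's scheme [Hor63] repeatedly bisects the receiver's posterior, and Burnashev and Zigangirov [BZ74] analysed it as a noisy search. In Weldon-type schemes [Wel63, Ahl71, OW98], each stage describes the errors of the previous one. In both, the transmitter sees every received symbol.

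**Adversarial channels with feedback:** Berlekamp [Ber64] showed that the Hamming bound survives full feedback. For binary unique decoding it gives the correct rate when $\varrho\le(3-\sqrt5)/4$ [Ber64, Zig76]. Shayevitz [Sha09] studied lists. Eswaran, Sarwate, Sahai and Gastpar [ESSG10] reached the empirical capacity with zero-rate feedback, using random codes and common randomness.

**List-decoding without feedback:** Over large alphabets, capacity is achieved in polynomial time [GR08], now even by Reed–Solomon codes over prime fields [BCPZZ26]. For binary codes the general polynomial-time benchmark is the Blokh–Zyablov bound [GR09]. Silas [Sil26] recently reached capacity in time $2^{O(n/\sqrt{\log n})}$.

**List-decoding with limited feedback:** The closest work is that of Joshi et al. [JMZBJ25]. They adapt Weldon's scheme to adversarial noise by sampling the noise level, permuting each stage, hashing short chunks, and finishing with a low-rate list-decodable code. This gives rate $1-H_q(\varrho)-\varepsilon$ with vanishing feedback rate. Their running time is polynomial only for constant $\varepsilon$.

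### 1.1 Our contributions and methods

The main result is Theorem 2. Theorem 1 follows from the first half of its proof, so we present it first. For fixed $q$ and $\varrho$, the results compare as follows.

| | [JMZBJ25] | Theorem 1 | Theorem 2 |
|---|---|---|---|
| Smallest gap $\varepsilon$ | any constant | $n^{-c}$ | $O((\log n)/n)$ |
| Time | $n^{O(\varepsilon^{-1}\log(1/\varepsilon))}$ | $n^{O(1)}$ | $n^{O(1)}$ |
| Feedback symbols | $O(n/\sqrt{\log n})$ | $(\varepsilon^{-1}\log n)^{O(1)}$ | $n^{1-c}$ |
| List size | $\exp(O(\varepsilon^{-3/2}\log^2(1/\varepsilon)))$ | $O(\log(1/\varepsilon))$ | $O(\log(1/\varepsilon))$ |
| Error probability | inverse polynomial | $n^{-\log n}$ | $2^{-n^c}$ |

The stages, the sampling, the permuting and the low-rate termination come from [JMZBJ25]. The following ideas remove the linear loss.

**(i) Sending only uniform bits.** A hash that lets the receiver recover a chunk must exceed the chunk's entropy, and this margin is paid on every chunk. We stop just *below* the entropy. The polar transform [Arı09, Arı10] splits a chunk into nearly uniform bits, nearly determined bits, and a few bits in between. Only the first kind enters later stages. The transform thus acts as an extractor, as in [Abb11].

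**(ii) Exact accounting.** Progress is measured by one score that is affine in the number of errors. The estimated noise level is always rounded towards $\varrho$, and this makes the estimation error cost nothing.

**(iii) A search run by the receiver.** After the stages, a polynomially small fraction of the uncertainty remains. The receiver can compute its distribution but the transmitter cannot. The receiver therefore runs a Horstein-type search himself and feeds back the *questions*. Each question has a description of length $O(\log n)$, and the whole search loses one bit.

**(iv) Confirmation.** Once the search finds the message, the transmitter spends the remaining time confirming it, in the spirit of [YI79]. This keeps the list short.

Two problems are not solved here. One is polynomial-time list-decoding at capacity from worst-case errors without feedback. The other, posed in [JMZBJ25], is to make a low-feedback scheme deterministic. Proposition 4 gives one reason why the second is hard.

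## 2. Model/Our Results

**Notational conventions.** Let $\Sigma=\{0,\dots,q-1\}$. Logarithms are base 2, $Q=\log q$ and $d=\lceil Q\rceil$. We fix $q\ge2$ and a rational $\varrho\in(0,1-1/q)$. Rationality serves only to keep arithmetic exact. Constants may depend on $q$ and $\varrho$ unless they are called absolute, and they never depend on $\varepsilon$. Throughout, $n$ is sufficiently large.

**Problem setup.** The model is that of [JMZBJ25]. Alice has a message $m\in\Sigma^k$ and sends $x_1,\dots,x_n$. James changes at most $\varrho n$ of these symbols, and Bob receives $y_1,\dots,y_n$.

Bob sends noiseless public feedback, with times and lengths fixed in advance. James is computationally unbounded and knows the scheme, the message and all earlier communication. At the end Bob outputs a list, and an error occurs if the list omits $m$.

In our schemes Alice is deterministic. Bob draws fresh random coins when he speaks, and error probabilities hold for every message and every strategy of James.

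In both theorems, $\varepsilon\le(1-H_q(\varrho))/2$ and $k=\lfloor(1-H_q(\varrho)-\varepsilon)n\rfloor$. The constant $c>0$ is absolute, and the running times include construction.

**Theorem 1 (Polynomial gap).** *For every $\varepsilon\ge n^{-c}$ there is a scheme with running time $n^{O(1)}$, list size $O(\log(1/\varepsilon))$ and error probability at most $n^{-\log n}$ that uses $(\varepsilon^{-1}\log n)^{O(1)}$ feedback symbols.*

**Theorem 2 (Hamming bound with sublinear feedback).** *There is a constant $A$ such that, for every $\varepsilon\ge A(\log n)/n$, there is a scheme with running time $n^{O(1)}$, list size $O(\log(1/\varepsilon))$ and error probability at most $2^{-n^c}$ that uses at most $n^{1-c}$ feedback symbols. In particular, it can carry*
$$k=n(1-H_q(\varrho))-O(\log n)$$
*message symbols with list size $O(\log n)$.*

The classical converse, proved in Appendix C, shows that this message length is optimal up to $O(\log n)$.

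**Proposition 3 (Hamming bound).** *Every scheme with list size $L$ and error probability at most $1/2$, with any amount of feedback, has*
$$k\le n(1-H_q(\varrho))+\tfrac12\log_q n+\log_qL+O(1).$$

**Proposition 4 (Deterministic schemes).** *Suppose that a deterministic polynomial-time scheme never errs and uses $F$ feedback symbols. Then one can compute in polynomial time, for each message $m$, a word $x(m)\in\Sigma^n$ and one of $q^Fn^{O(1)}$ colours, so that distinct messages of the same colour have words at distance greater than $\varrho n$.*

With $F=o(n)$ and rate near capacity, the largest colour class would approach the Gilbert–Varshamov bound, and the distance of every class would be guaranteed. We know of no such construction for binary codes. Compare [YZ26], which constructs Gilbert–Varshamov codes in subexponential time.

## 3. Weldon-type stages (Theorem 1)

### 3.1 Scores, tools and parameters

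Let $W_p(x|y)$ equal $1-p$ if $x=y$, and $p/(q-1)$ otherwise. Extend it to words by multiplication. The *$p$-source* is the distribution $W_p(x|y)/q$ on $\Sigma^2$.

The *score* of a pair of words of length $\ell$ is
$$\sigma(x,y)=\log\bigl(q^{\ell}\,W_\varrho(x|y)\bigr).$$
It is additive over positions. The score per position is a decreasing affine function of the error fraction, and equals $Q(1-H_q(\varrho))$ at fraction $\varrho$. Hence, whatever Alice sends,
$$\text{the whole transmission has score at least } nQ(1-H_q(\varrho))\ge kQ+\varepsilon n. \tag{1}$$

At error fraction $1-1/q$, the score per position is the mean of $\log(qW_\varrho(x|y))$ over uniform $x$. This is negative by Jensen's inequality. So there is a constant $\varrho_0<1-1/q$ such that, for words of length $\ell$,
$$\sigma(x,y)\le Q\ell,\qquad\text{and}\qquad \sigma(x,y)\ge0\ \Longrightarrow\ d_H(x,y)\le\varrho_0\ell. \tag{2}$$

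Fix $\varrho_1\in(\varrho_0,1-1/q)$. The next two lemmas are standard, and the appendix proves them in the form needed here.

**Lemma 5 (Low-rate codes).** *There are constants $L_1$, $L_2$ and $r\in(0,1/2)$ such that the following hold.*

*(a) For every $M\ge2$ one can construct, in time $M^{O(1)}$, $M$ words of length $s=O(\log M)$ with this property: for every $t\ge1$, any ball of relative radius $\varrho_1$ contains at most $L_1$ of their $t$-fold repetitions.*

*(b) For every large $\ell$ there is a code $\{0,1\}^{\lfloor2r\ell\rfloor}\to\Sigma^\ell$ that can be constructed, encoded and list-decoded from $\varrho_0\ell$ errors in polynomial time, with list size $L_2$.*

**Lemma 6 (Polarization).** *There is an absolute $\alpha\in(0,1)$ such that, for every large power of two $b$, there is an injective map $x\mapsto u$ from $\Sigma^b$ to $\{0,1\}^{db}$ with the following properties.*

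*Let $p\in(0,1)$ be rational, and let $(x,y)$ consist of $b$ independent samples of the $p$-source. Let $\pi_i$ be the conditional probability of the realized bit $u_i$, given $u_{<i}$ and $y$. Put $\zeta=2^{-b^\alpha}$.*

*(a) The map, its inverse and the conditional probabilities can be computed exactly in polynomial time.*

*(b) A randomized polynomial-time algorithm partitions the indices into high, middle and low ones. Except with probability $e^{-b}$ the partition is valid, meaning that there are at most $db^{1-\alpha}$ middle indices and*
$$\Pr[\pi_i\le\tfrac12]\le\zeta\ \text{ for low } i,\qquad \Pr\bigl[\pi_i>\tfrac12(1+\zeta^{1/4})\bigr]\le\zeta^{1/2}\ \text{ for high } i.$$

**Parameters.** Assume $\varepsilon n\ge A\log n$ for a large constant $A$. Let $b$ be a power of two with
$$(\log n)^{3/\alpha}\le b\le n^{1/10}. \tag{3}$$
Put
$$S=\varepsilon n/2,\qquad D=\lceil dnb^{-\alpha}\rceil,\qquad \mathcal P=\{\varrho+i/b:i\in\mathbb Z\}\cap(0,1).$$

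Let $n_j$ be the number of channel uses left at the start of stage $j$, so that $n_1=n$. As long as $n_j>nb^{-\alpha/2}$, stage $j$ has length
$$\ell_j=b^2\left\lfloor \frac{rn_j}{db^2}\right\rfloor,\qquad\text{and}\qquad n_{j+1}=n_j-\ell_j.$$
Let $J$ be the number of stages, and let $N=n_{J+1}$. By (3), for $j\le J$,
$$\frac{rn_j}{2d}\le\ell_j\le\frac{rn_j}{d},\qquad \ell_j\ge n^{0.9},\qquad D=o(n_j).$$
It follows that $J=O(\log b)$ and $\tfrac12nb^{-\alpha/2}\le N\le nb^{-\alpha/2}$. The schedule does not depend on the noise, so Alice and Bob always agree on the stage boundaries.

### 3.2 One stage

Alice writes $m$ as $\lceil kQ\rceil$ bits. She keeps $D$ of them as a *reserve* and puts the rest on a *stack*.

**Protocol 1 (Stage $j$).**

1. **Transmission.** If the stack has at most $rn_j$ bits, Alice terminates as in Section 3.4. Otherwise she pops $\beta_j=\lfloor\ell_jQ\rfloor\le rn_j$ bits. She sends the integer they represent as a word $x^{(j)}$ of $\ell_j$ base-$q$ digits. Bob receives $y^{(j)}$.

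2. **Feedback.** Bob samples $b^3$ positions of the stage uniformly with replacement, and sends them with his symbols there. He then views the stage as an array with $b^2$ rows. He draws and sends, independently and uniformly:
   - a permutation of the rows;
   - a cyclic shift for each row;
   - a permutation of $\Sigma$ for each row.

   After stage 1 he also sends a partition from Lemma 6 for every $p\in\mathcal P$.

3. **Estimation.** Let $\tilde p$ be the fraction of sampled positions in error. Alice sets
$$\hat p=\varrho+\operatorname{sign}(\tilde p-\varrho)\,\frac{\max\{0,\lfloor b|\tilde p-\varrho|\rfloor-2\}}{b}\in\mathcal P.$$
The *label* of the stage is the bit $0$ if $\hat p=\varrho$. Otherwise it is the bit $1$ followed by a fixed-length index of $\hat p$ in $\mathcal P$.

4. **Extraction.** Alice applies Bob's permutations and shifts to her array, and cuts its columns into *chunks* of $b$ entries. She transforms each chunk as in Lemma 6, using the partition for $\hat p$. She pushes the high bits on the stack, sets the middle bits aside, and discards the low bits.

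Bob performs step 2 after every stage, whether or not Alice has terminated. This takes $O(b^3\log^2n)$ feedback symbols in total. He forms chunks of $y^{(j)}$ in the same way as Alice. For each bit of each chunk, $\pi_i$ denotes its conditional probability under the $\hat p$-source.

**Lemma 7.** *Assume that the partitions are valid, and fix any $x^{(j)}$ and $y^{(j)}$. With probability $1-O(n\zeta^{1/2})$ over Bob's samples, permutations and shifts:*

*(i) every low bit of the stage has $\pi_i>1/2$;*

*(ii) summing over all chunks of the stage,*
$$|\mathrm{label}|+\#\{\text{high bits}\}+\sum_{\text{middle bits}}\log\frac1{\pi_i}\ \le\ \beta_j-\sigma(x^{(j)},y^{(j)})+3.$$

*Proof.* Let $p$ be the true error fraction of the stage. By Hoeffding's inequality, $|\tilde p-p|\le1/b$ except with probability $2e^{-2b}$. Fix such a sample. Then $\hat p$ lies in the closed interval between $\varrho$ and $p$, and $|\hat p-p|\le4/b$.

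*The law of a chunk.* Suppose that $b$ times, independently, we pick a uniform row, a uniform position in it, and a uniform permutation of $\Sigma$ to apply to both symbols there. This gives $b$ independent samples of the $p$-source. A chunk has this law conditioned on the rows being distinct. That event has probability at least $1-\binom b2/b^2\ge1/2$.

If $p>\hat p$, then $\hat p\ge\varrho$, so $p/\hat p\le1+4/(b\varrho)$. If $p<\hat p$, then $\hat p\le\varrho$, so $(1-p)/(1-\hat p)\le1+4/(b(1-\varrho))$. The law of a chunk is therefore pointwise at most $2e^{4/(\varrho(1-\varrho))}$ times that of $b$ independent samples of the $\hat p$-source.

Apply Lemma 6 and a union bound over at most $dn$ bits. Except with probability $O(n\zeta^{1/2})$, statement (i) holds and every high bit has $\log(1/\pi_i)\ge1-2\zeta^{1/4}$. Assume this from now on.

*The cost of the bits.* The permutations and shifts preserve the number of errors. By the chain rule, the sum of $\log(1/\pi_i)$ over all bits of the stage is $-\log W_{\hat p}(x^{(j)}|y^{(j)})$. Low bits contribute nonnegative terms, and $2dn\zeta^{1/4}\le1$ by (3). Hence
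$$\#\{\text{high bits}\}+\sum_{\text{middle bits}}\log\frac1{\pi_i}\le1-\log W_{\hat p}(x^{(j)}|y^{(j)}). \tag{4}$$

*The cost of the label.* We claim that
$$|\mathrm{label}|-\log W_{\hat p}(x^{(j)}|y^{(j)})\le1-\log W_{\varrho}(x^{(j)}|y^{(j)}). \tag{5}$$
This is an equality if $\hat p=\varrho$. Otherwise $\log(W_{\hat p}/W_\varrho)=\ell_j\,g(p)$, where
$$g(p)=p\log\frac{\hat p}{\varrho}+(1-p)\log\frac{1-\hat p}{1-\varrho}.$$
The function $g$ is affine, and its slope has the sign of $\hat p-\varrho$. Since $\hat p$ lies between $\varrho$ and $p$, we have $g(p)\ge g(\hat p)$. Pinsker's inequality gives $g(\hat p)\ge2(\hat p-\varrho)^2\ge2/b^2$. Thus $\ell_jg(p)\ge n^{0.7}$, which exceeds the label length $O(\log b)$. This proves (5).

Finally, $-\log W_\varrho=\ell_jQ-\sigma\le\beta_j+1-\sigma$. Together with (4) and (5), this gives (ii). ∎

Let $\mathcal G$ be the event that all partitions are valid and that (i) and (ii) hold in every stage that Alice performs. James commits to $y^{(j)}$ before Bob draws the coins of stage $j$. So Lemma 7 applies conditionally on the past, and by (3),
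$$\Pr[\mathcal G\text{ fails}]\le|\mathcal P|e^{-b}+O(Jn\zeta^{1/2})\le\zeta^{1/3}. \tag{6}$$

### 3.3 What remains to be sent

After $j$ stages, Alice's *summary* $z^{(j)}$ is the concatenation of:

1. the labels of stages $1,\dots,j$;
2. the stack;
3. the middle bits of stages $j,j-1,\dots,1$, each bit followed by the next unused reserve bit;
4. the remaining reserve bits.

There are at most $(n/b)\,db^{1-\alpha}\le D$ middle bits, so the reserve suffices.

Bob can read an arbitrary bit string as a summary, from left to right. The labels determine the height of the stack. After reading the stack, he undoes stages $j,j-1,\dots,1$ in turn. To undo a stage, he pops its high bits and recovers the bits of each chunk in order:

- a high bit is one of those just popped;
- a low bit is set to its more likely value under the $\hat p$-source, given his own chunk and the earlier bits;
- a middle bit is read from the string, together with the reserve bit after it.

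He then inverts the transform, the permutations and the shifts, and pushes back the bits that Alice popped in that stage. After stage 1 he reads the remaining reserve bits and outputs a message. If any step is impossible, for example because a label is invalid or a chunk prefix has probability zero, he halts with no output.

The strings on which this reader halts are the leaves of a full binary tree $\mathcal T_j$ of depth $O(n)$. Give each middle bit its conditional probability under the $\hat p$-source, and give every other bit probability $1/2$. For a node $v$, let $\mu_j(v)$ be the product of these probabilities along the path to $v$. Bob can compute $\mu_j(v)$, and test whether $v$ is a leaf, in polynomial time.

**Lemma 8.** *Assume $\mathcal G$, and suppose that Alice has performed $j$ stages, where $0\le j\le J$. Then $z^{(j)}$ is a leaf of $\mathcal T_j$ with output $m$. Whatever she sends next, the last $n_{j+1}$ positions have score at least*
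$$\log\frac1{\mu_j(z^{(j)})}+S+1.$$

*Proof.* By Lemma 7(i), the reader gets every low bit right, so he undoes each stage correctly.

The quantity $\log(1/\mu_j(z^{(j)}))$ is the sum of the label lengths, the stack height, $D$, and the terms $\log(1/\pi_i)$ of all middle bits so far. For $j=0$ it equals $\lceil kQ\rceil$. By Lemma 7(ii), each stage increases it by at most $3$ minus the score of that stage. Therefore
$$\log\frac1{\mu_j(z^{(j)})}\le kQ+1+3j-\sum_{t\le j}\sigma(x^{(t)},y^{(t)}).$$
By (1), the remaining positions have score at least $\log(1/\mu_j(z^{(j)}))+\varepsilon n-3J-1$. Since $J=O(\log n)$ and $A$ is large, $\varepsilon n-3J-1\ge S+1$. ∎

### 3.4 Termination scheme

Suppose that the stack has at most $rn_j$ bits at the start of stage $j$. Then
$$|z^{(j-1)}|\le O(\log^2n)+rn_j+2D\le\lfloor2rn_j\rfloor.$$
Alice pads $z^{(j-1)}$ with zeros and sends it in the last $n_j$ positions, using the code of Lemma 5(b).

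Bob does not know when she terminated. For every $j\le J$ with $n_j\ge S/Q$, he list-decodes the last $n_j$ symbols. He reads each result as a summary of $j-1$ stages, and adds the outputs to his list. The lengths $n_j$ decrease geometrically, so this adds $O(\log(1/\varepsilon))$ messages.

On $\mathcal G$, if Alice terminates at stage $j$, Lemma 8 gives the last $n_j$ positions a score of at least $S$. By (2), $n_j\ge S/Q$, and these positions contain at most $\varrho_0n_j$ errors. So the list contains $m$.

**Proof of Theorem 1.** Put $c=\alpha/40$. Let $b$ be the least power of two that is at least $(\varepsilon^{-1}\log n)^{3/\alpha}$. For $\varepsilon\ge n^{-c}$, condition (3) holds and $\varepsilon n\ge A\log n$.

Moreover, $NQ\le Qnb^{-\alpha/2}<S$. If Alice performed all $J$ stages on $\mathcal G$, Lemma 8 would give the last $N$ positions a score above $NQ$, contradicting (2). So on $\mathcal G$ she terminates, and Bob's list contains $m$.

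The feedback is $O(b^3\log^2n)=(\varepsilon^{-1}\log n)^{O(1)}$. By (3) and (6), the error probability is at most $2^{-(\log n)^3/3}\le n^{-\log n}$. ∎

## 4. Search and confirmation (Theorem 2)

When $\varepsilon n$ is logarithmic, Alice may perform all $J$ stages. She must then deliver $z=z^{(J)}$ in the last $N$ positions. By Lemma 8 she can afford to spend a score of about $\log(1/\mu_J(z))$, but she does not know $\mu_J$. So Bob leads. Write $\mathcal T=\mathcal T_J$ and $\mu=\mu_J$.

### 4.1 The search

Bob keeps a set of *active* nodes of $\mathcal T$, none a prefix of another, each with a weight. Initially only the root is active, with weight $1$. To *split* a node is to replace it by its two children, dividing its weight according to the probabilities of the next bit.

**Protocol 2 (One step of the search, repeated for each of the last $N$ positions).**

1. **Refinement.** Let $T$ be the total active weight. Bob lays out the active nodes in lexicographic order as half-open intervals covering $[0,T)$, with lengths equal to their weights. For $h=1,\dots,q-1$, he repeatedly splits the node containing the point $hT/q$. He stops when that node is a leaf or has weight at most $1/(qN)$, and calls it $v_h$.

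2. **Question.** The *class* of an active node is the number of indices $h$ for which $v_h$ strictly precedes it. This is an element of $\Sigma$. Every $v_h$ that is a leaf is then *retired*, that is, removed from the active set.

3. **Feedback.** For each $h$, Bob sends the index of the active node where the splitting began, the path from there to $v_h$, and whether $v_h$ is a leaf. From this Alice can maintain the active set and the classes.

4. **Answer.** If $z$ has not been retired, Alice sends the class of the active node that is a prefix of $z$. Otherwise she proceeds as in Section 4.2.

5. **Update.** On receiving a symbol $y$, Bob multiplies the weight of every active node of class $a$ by $qW_\varrho(a|y)$.

Bob runs the search whether or not Alice has terminated. If $T=0$ he sends dummy feedback. If Alice's instruction is undefined, which can happen only when $\mathcal G$ fails, she sends $0$.

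**Lemma 9.** *For every received sequence, the total active weight never exceeds $2$, and each step uses $O(\log n)$ feedback symbols.*

*Proof.* Splitting preserves total weight. Each class contains at most one of the nodes $v_h$, and that node is either retired or has weight at most $1/(qN)$. The other nodes of class $a$ lie within $[aT/q,(a+1)T/q]$. Since $\sum_aW_\varrho(a|y)=1$, the new total is at most
$$\sum_{a\in\Sigma}qW_\varrho(a|y)\left(\frac Tq+\frac1{qN}\right)=T+\frac1N.$$
There are $N$ steps, so the total stays at most $2$.

Every middle bit in a summary is followed by a reserve bit. Hence, of any two consecutive edges of $\mathcal T$, one has probability $1/2$. A descent starts at weight at most $2$ and stops once the weight is at most $1/(qN)$, so it has $O(\log n)$ edges. There are thus $O(N\log n)$ active nodes at any time, and each index and each path takes $O(\log n)$ bits. ∎

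### 4.2 Confirmation

Take $qn$ words of length $s=O(\log n)$ from Lemma 5(a). Repeat each one periodically over the last $N$ positions, so that a period ends at position $n$. At most $(q-1)N$ leaves are retired. The $i$th retired leaf is assigned the $i$th periodic word.

The *window* of a retired leaf consists of the position of the step in which it was retired and all later positions. If $z$ is retired, Alice sends its periodic word throughout its window.

At the end, Bob *accepts* a retired leaf if its periodic word has score at least $S$ against the received symbols on its window. He adds the outputs of all accepted leaves to his list.

**Lemma 10.** *On $\mathcal G$, if Alice performs all $J$ stages, then $z$ is retired and accepted.*

*Proof.* Suppose that Alice answers exactly $t\le N$ questions, and let $\sigma_t$ be the score of those $t$ positions. In each of these steps she sent the class of the active prefix of $z$. After the $t$th update, that prefix $v$ therefore has weight
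$$\mu(v)2^{\sigma_t}\ge\mu(z)2^{\sigma_t}.$$
By Lemma 9, $\sigma_t\le\log(1/\mu(z))+1$. By Lemma 8, the last $N-t$ positions then have score at least $S>0$.

Hence $t<N$, which means that $z$ was retired. The last $N-t$ positions are its window, and Alice sent its periodic word there. So it is accepted. ∎

**Lemma 11.** *For every received sequence, Bob accepts $O(\log(1/\varepsilon))$ leaves.*

*Proof.* Fix $\kappa\in(0,1)$ with $\varrho_0(1+\kappa)/(1-\kappa)\le\varrho_1$. For large $A$ we have $s\le\kappa S/Q$. By (2), the window of an accepted leaf has length at least $S/Q$. On that window, its periodic word is within relative distance $\varrho_0$ of the received word.

Fix $w\ge S/Q$, and consider the accepted leaves whose window length lies in $[w,(1+\kappa)w]$. Put $t=\lfloor w/s\rfloor$, so that $(1-\kappa)w\le ts\le w$. On the last $ts$ positions, each of their words is a $t$-fold repetition, and it differs from the received word in at most
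$$\varrho_0(1+\kappa)w\le\varrho_1ts$$
places. By Lemma 5(a) there are at most $L_1$ such leaves.

Since $S=\varepsilon n/2$, the range $[S/Q,n]$ is covered by $O(\log(1/\varepsilon))$ intervals of this form. ∎

## 5. Putting it all together

**Proof of Theorem 2.** Let $b$ be the largest power of two that is at most $n^{1/10}$, and again put $c=\alpha/40$. Run Protocol 1 with the termination scheme, and run Protocol 2 with confirmation in the last $N$ positions. Bob outputs the union of the lists from Sections 3.4 and 4.2.

*Correctness.* On $\mathcal G$, either Alice terminates and Section 3.4 applies, or she performs all $J$ stages and Lemma 10 applies. In both cases the list contains $m$. By (6), the error probability is at most $2^{-b^\alpha/3}\le2^{-n^c}$.

*List size.* Section 3.4 and Lemma 11 each contribute $O(\log(1/\varepsilon))$ messages.

*Amount of feedback.* Bob speaks after each stage and before each of the last $N$ positions, padding his messages to fixed lengths. The total is
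$$O(b^3\log^2n)+O(N\log n)=O(n^{1-\alpha/20}\log n)\le n^{1-c}.$$

*Running time.* The constructions of Lemmas 5 and 6 take polynomial time. The search visits $O(N\log n)$ nodes and runs the reader once for each. Every weight is a product of $O(n)$ rationals of polynomial length, so exact arithmetic takes polynomial time. None of these bounds depends on $\varepsilon$. ∎

**Proof of Proposition 4.** Let $x(m)$ and $\phi(m)$ be the transmitted word and the feedback when $m$ is sent without errors. Let $\mathcal L(m)$ be Bob's list in that run.

Suppose that $\phi(m)=\phi(m')$ and $d_H(x(m),x(m'))\le\varrho n$. When Alice has $m'$, let James make Bob receive $x(m)$. By induction on time, Bob's feedback is $\phi(m)=\phi(m')$ and Alice sends $x(m')$. So James stays within his budget, and $m'\in\mathcal L(m)$.

View messages as integers below $q^k$. Let $P(m)$ be the least prime that divides none of the differences $m-m'$ with $m'\in\mathcal L(m)\setminus\{m\}$. There are polynomially many differences, each with at most $kd$ prime factors, so $P(m)=n^{O(1)}$.

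Colour $m$ by the triple $(\phi(m),\,P(m),\,m\bmod P(m))$. If $m'\ne m$ has the same colour, then $P(m)$ divides $m-m'$, so $m'\notin\mathcal L(m)$. As $\phi(m)=\phi(m')$, it follows that $d_H(x(m),x(m'))>\varrho n$. ∎

## 6. Conclusion

Requiring polynomial time and a polynomially small feedback rate costs only $O(\log n)$ message symbols in adversarial list-decoding, over every alphabet. The constant $c$ obtained here is small, and we have not optimized it. We do not know the least amount of feedback that allows a logarithmic loss in polynomial time, or whether the list size in Theorem 2 can be made constant.

## Appendix

### A. A lemma regarding low-rate codes (Lemma 5)

(a) By the Johnson bound, there are constants $\delta<1-1/q$ and $L_1$ such that any code of relative distance at least $\delta$ has at most $L_1$ words in a ball of relative radius $\varrho_1$. The greedy Gilbert–Varshamov construction gives $M$ words of length $s=O(\log M)$ with this distance, in time $q^{O(s)}$. Repetition preserves relative distance.

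(b) We use Sudan's theorem [Sud97]. Given at most $M'$ points of $\mathbb F^2$, at most $\sqrt{M'/k'}$ polynomials of degree at most $k'$ pass through more than $2\sqrt{k'M'}$ of them. They can be found in time polynomial in $M'$ and $|\mathbb F|$.

Take a field of size $2^f\in[\ell,2\ell)$, and use (a) with $M=2^f$ as the inner code. The outer code evaluates polynomials of degree at most $k'$ at $\ell'=\lfloor\ell/s\rfloor$ points. Pad the concatenated word to length $\ell$.

If there are at most $\varrho_0\ell$ errors, then at least $\gamma\ell'$ inner blocks have at most $\varrho_1s$ errors, for a constant $\gamma>0$. Decoding every inner block to that radius gives at most $L_1\ell'$ points. With $k'=\lfloor\gamma^2\ell'/(5L_1)\rfloor$, Sudan's theorem recovers the polynomial in a list of constant size. The code carries at least $k'f=\Omega(\ell)$ bits. ∎

### B. A lemma regarding polarization (Lemma 6)

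The argument follows the two-step analysis of [AT09, HAU14, GX15]. The lower bound on $Z^-$ below is from [KU10].

Write each symbol as $d$ bits. For $\nu=1,\dots,d$, consider the $\nu$th bit of a symbol, with the received symbol and the earlier bits as side information. The $b$ positions give independent copies of this binary source. Apply Arıkan's invertible transform [Arı09, Arı10] to each of the $d$ bit planes, and concatenate the results to form $u$. Part (a) is then the successive-cancellation recursion. For (b) it suffices to treat one plane.

**The recursion.** For a bit $X$ with side information $Y$, put
$$a(Y)=2\sqrt{\Pr[X=0|Y]\Pr[X=1|Y]},\qquad Z=\mathbb E\,a(Y).$$
From two independent copies, the operation $-$ forms $X_1\oplus X_2$ given $(Y_1,Y_2)$. The operation $+$ forms $X_2$ given $(Y_1,Y_2,X_1\oplus X_2)$. If $b=2^t$, each index $i$ corresponds to a sequence of $t$ signs. Applying those operations in order gives the source "$u_i$ given $u_{<i}$ and the side information".

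Direct expansion gives $Z^+=Z^2$. For the operation $-$ we have $a_-^2=1-(1-a_1^2)(1-a_2^2)$. Thus $a_-$ is at most $a_1+a_2-a_1a_2$, and it is convex in each of $a_1,a_2$ separately. Taking expectations gives
$$Z\sqrt{2-Z^2}\le Z^-\le2Z-Z^2.$$
In particular:

- $Z$ is squared by $+$ and at most doubled by $-$;
- $1-Z^2$ is at most squared by $-$ and at most doubled by $+$.

**Rough polarization.** Let $f(Z)=\sqrt{Z(1-Z)}$. Then $f(Z^+)=f(Z)\sqrt{Z(1+Z)}$. Since $Z^-\ge Z$,
$$f(Z^-)^2=Z^-\,\frac{1-(Z^-)^2}{1+Z^-}\le Z(2-Z)\frac{(1-Z^2)^2}{1+Z}=f(Z)^2(2-Z)(1-Z)(1+Z).$$
Hence $f(Z^+)+f(Z^-)\le f(Z)\psi(Z)$, where
$$\psi(Z)=\sqrt{1+Z}\left(\sqrt Z+\sqrt{(1-Z)(2-Z)}\right).$$
By Cauchy–Schwarz, $\psi(Z)^2\le(1+Z)(3-Z)<4$ for $Z<1$. Also $\psi(1)=\sqrt2$. By continuity, $\max_{[0,1]}\psi=2\lambda$ for an absolute $\lambda\in(1/2,1)$.

Write $t=t_1+t_2$ with $t_2=\lfloor\xi t\rfloor$, and put $\theta=\lambda^{t_1/2}$. Choose the absolute constant $\xi>0$ so that $6\theta\,2^{t_2}\le1/2$ for large $t$. After $t_1$ uniformly random signs, $\mathbb Ef(Z)\le\theta^2$. Since $\min(Z,1-Z)\le f(Z)$, all but a fraction $\theta$ of these sign prefixes have $\min(Z,1-Z)\le\theta$.

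**Choosing the partition.** For each prefix, estimate $Z$ by averaging $b^3$ simulated values of $a$, each computed to accuracy $\theta/2$. As $\theta^2\ge1/b$, Hoeffding's inequality shows that all estimates, in all planes, are within $\theta$ except with probability $2db\,e^{-b^2/2}\le e^{-b}$.

- An index is *low* if its prefix has estimate at most $2\theta$ and at least $t_2/4$ of its last $t_2$ signs are $+$.
- An index is *high* if its prefix has estimate at least $1-2\theta$ and at least $t_2/4$ of its last $t_2$ signs are $-$.
- All other indices are *middle*.

When the estimates are accurate, the middle indices form a fraction at most $\theta+e^{-t_2/8}$.

**Fine polarization.** Let $V$ stand for $Z$ at a low index, and for $1-Z^2$ at a high one. After the prefix, $V\le6\theta$. With $j$ steps remaining, consider the quantity $2^jV$. It starts at most $1/2$. A doubling step does not increase it, and after a squaring step it is at most its previous square. So in the end
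$$V\le2^{-2^{t_2/4}}.$$
For a small absolute $\alpha$ and large $b$, this is at most $\zeta$, and $\theta+e^{-t_2/8}\le b^{-\alpha}$.

Finally, let $Z_i$ be the value of $Z$ at index $i$. Then $\mathbb E\sqrt{(1-\pi_i)/\pi_i}=Z_i$, and $\mathbb E(2\pi_i-1)^2=1-\mathbb Ea^2\le1-Z_i^2$. Markov's inequality gives both bounds in (b). ∎

### C. The Hamming bound (Proposition 3)

Choose the message uniformly. Independently, let James add a uniformly random vector from the Hamming ball $\mathcal B$ of radius $\lfloor\varrho n\rfloor$. Fix the coins of Alice and Bob so that the success probability is at least $1/2$.

The message and the received word determine the transmitted word, and hence the error vector. Each received word yields at most $L$ messages. So at most $Lq^n$ pairs of a message and an error vector succeed, and $q^k|\mathcal B|\le2Lq^n$. Stirling's formula gives $\log_q|\mathcal B|=nH_q(\varrho)-\frac12\log_qn+O(1)$, which proves the claim. ∎
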